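\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Classification of Integrable Constraints, and Neumann and Bargmann Systems with an Arbitrary Reference Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
All canonical Hamiltonian nonlinearizations of an eigenvalue problem containing the AKNS and extended coupled KdV problems are considered. Those with an additional integral, built from finitely many moments of sufficiently many eigenfunctions, are classified. They form three explicit families, each completely integrable in the Liouville sense. It follows that Jiang's Neumann and Bargmann systems are integrable for every admissible reference function. Unless this function is affine, the Bargmann constraint is, up to three constants, the only nondegenerate Hamiltonian constraint with such an integral.
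\end{abstract}

\section{Introduction}

The nonlinearization method [1, 2] turns an eigenvalue problem into a finite-dimensional system by tying the potentials to the eigenfunctions. The method prescribes certain constraints and then verifies their integrability. It does not say whether other constraints would serve as well.

The eigenvalue problem
\[
\psi_x=M\psi,\qquad
M=\begin{pmatrix}\frac12(u-\lambda)&r\\ s&\frac12(\lambda-u)\end{pmatrix}
\tag{1.1}
\]
is the AKNS problem when $u=0$. For
\[
r=-v,\qquad s=f(v)
\tag{1.2}
\]
it is Jiang's extension [3] of the coupled KdV problem, whose hierarchy is defined where $(vf)'\ne0$. The Neumann and Bargmann systems were treated by Cao and Geng [4] for $f=1$, and Jiang found involutive integrals for $f=(-v)^\beta$, $\beta\ge0$. For the AKNS problem, binary and higher-order symmetry constraints are also integrable [5, 6]. Ma and Zhu [7] found integrable non-symmetry constraints for a single eigenvalue, and asked for many-body extensions. All these results give sufficient conditions for integrability. We know of no earlier converse.

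In this paper we take $N$ copies of (1.1) and allow every constraint that makes them a canonical Hamiltonian system. Such a constraint is described by an arbitrary function $h$ of $X=\langle q,q\rangle$, $Y=\langle p,p\rangle$ and $Z=\langle q,p\rangle$. Suppose that the system has one additional integral which is a smooth function of the moments $\langle\Lambda^kq,q\rangle$, $\langle\Lambda^kp,p\rangle$, $\langle\Lambda^kq,p\rangle$, $k\le m$, where $m$ is arbitrary and $N\ge2m+4$. We prove that $h$ is then locally of one of the following types (Theorem 4.1):
\begin{align*}
h&=g(Z)XY+c(Z); \tag{I}\\
h&=gXY+a(Z)Y-b(Z)X+c(Z),\qquad c''=2g,\quad (ab)''=-2g^2; \tag{II}\\
h&=\tfrac{\varepsilon}{2}(a_1\tilde Y-b_1\tilde X)^2+a_0\tilde Y-b_0\tilde X+\lambda_0Z+c_0. \tag{III}
\end{align*}
In (I) the functions $g,c$ are arbitrary. In (II), $g$ is constant and $a,b$ have no common zero. In (III), $\tilde X=e^{-\phi(Z)}X$ and $\tilde Y=e^{\phi(Z)}Y$ with $\phi$ arbitrary, the coefficients are constant, $\varepsilon=\pm1$ and $(a_1,b_1)\ne(0,0)$.

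Conversely, the three types are completely integrable for every $N$, under a genericity condition on the eigenvalues for type (III) (Theorem 5.1). Thus one additional integral forces a complete set. We deduce both integrability theorems of [3] for an arbitrary reference function, including the functional independence of the integrals, which is not addressed there. We also find all nondegenerate Hamiltonian constraints for (1.2) with an additional integral (Theorems 6.1 and 7.1).

The necessity statement concerns only integrals that are functions of the moments, as are those of [3]. Some restriction is unavoidable, since every system with $N=1$ is integrable and every nonvanishing vector field has local smooth integrals.

The systems in the list are relatives of Gaudin's models [8]. Type (I) with constant $g$ is the AKNS Bargmann system [1]. Type (II) corresponds to eliminating one spin or oscillator from a Gaudin-type model by a circle reduction. Type (III) contains the Garnier system, and its integrals are built on the pattern of Gaudin models with a boundary [9, 10]. The main new point is that the list is complete. Its proof adapts the formal series of the symmetry approach [11] and the symbolic representation [12].

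\section{Preliminaries}

Let $N\ge2$, and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ have distinct real entries. The equations for the eigenfunctions $\psi_j=(q_j,p_j)^T$ are
\[
q_x=\tfrac12(u-\Lambda)q+rp,\qquad p_x=sq-\tfrac12(u-\Lambda)p.
\tag{2.1}
\]
A \emph{constraint} is a choice of $u,r,s$ as smooth functions on an open subset of $\mathbb R^{2N}$. We call it \emph{Hamiltonian} if (2.1) becomes $q_x=H_p$, $p_x=-H_q$. Introduce the moments
\[
X_k=\langle\Lambda^kq,q\rangle,\quad Y_k=\langle\Lambda^kp,p\rangle,\quad Z_k=\langle\Lambda^kq,p\rangle,\qquad
J_k=\begin{pmatrix}Z_k&-X_k\\ Y_k&-Z_k\end{pmatrix},
\]
and write $X,Y,Z$ for $X_0,Y_0,Z_0$. The Hamiltonian condition reads
\[
d(2H+Z_1)=u\,dZ+r\,dY-s\,dX.
\]
Where $q$ and $p$ are not parallel, $dX,dY,dZ$ are independent. There the Hamiltonian constraints are exactly those given locally by
\[
H=\tfrac12\bigl(h(X,Y,Z)-Z_1\bigr),\qquad u=h_Z,\quad r=h_Y,\quad s=-h_X.
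\tag{2.2}
\]
An \emph{additional integral} is a first integral of the form $F(J_0,\dots,J_m)$, defined and smooth on some open set, with $dF\wedge dH\wedge dZ\ne0$. The function $F$ may depend on $N$ and $\Lambda$.

\stm{Lemma 2.1}{If $N\ge2m+4$, the functions $X_k,Y_k,Z_k$, $0\le k\le m+1$, have independent differentials on a dense open subset of $\mathbb R^{2N}$.}

\pf The functions are polynomials, so one point suffices. A linear relation among their differentials is a traceless matrix polynomial $P(\lambda)$ of degree at most $m+1$ with $P(\lambda_j)\psi_j=0$ for all $j$. Take $\psi_j=(1,0)^T$ for $m+2$ indices and $\psi_j=(0,1)^T$ for $m+2$ others. Then both columns of $P$ vanish. \eop

We may therefore treat the moments as independent variables. The bracket $\{F,G\}=\langle F_q,G_p\rangle-\langle F_p,G_q\rangle$ becomes the Lie--Poisson bracket
\[
\{X_k,Y_l\}=4Z_{k+l},\qquad \{X_k,Z_l\}=2X_{k+l},\qquad \{Z_k,Y_l\}=2Y_{k+l},
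\]
moments of the same kind being in involution. The derivation $D=\{\cdot,H\}$ acts on smooth functions of finitely many moments by
\[
\begin{aligned}
DX_k&=-X_{k+1}+uX_k+2rZ_k,\\
DY_k&=Y_{k+1}-uY_k+2sZ_k,\\
DZ_k&=rY_k+sX_k.
\end{aligned}
\tag{2.3}
\]
Such a function $F$ is an \emph{integral} if $DF=0$. Its \emph{order} is the largest index of a moment on which it depends. The arguments of Sections 2--4 are local. We shrink the domain whenever necessary, so that a given function is either identically zero or nowhere zero.

\stm{Lemma 2.2}{Let $F(J_0,\dots,J_m)$ be an integral.

(a) $F_{X_m}=F_{Y_m}=0$. If $m\ge1$, then $F_{Z_m}$ is an integral.

(b) If $F$ contains no $Z_k$ with $k\ge1$, it is a function of $Z$. It is then constant if $DZ\ne0$ on a dense set.

(c) If $m\le1$, then $F$ is a function of $H$ and $Z$.}

\pf The coefficients of $X_{m+1}$ and $Y_{m+1}$ in $DF$ are $-F_{X_m}$ and $F_{Y_m}$. Once these vanish, $\partial_{Z_m}DF=DF_{Z_m}$ for $m\ge1$. This proves (a), and (b) follows by descending on $m$. For (c), use $H$ as a coordinate in place of $Z_1$, and take the coefficients of $X_1,Y_1$ in $DF$. \eop

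Three changes of variables preserve the bracket, the order of a function and the form (2.2):
\[
\begin{array}{lll}
{\rm(E1)}&(q,p)\mapsto(e^{-\phi(Z)/2}q,\,e^{\phi(Z)/2}p),&h\mapsto h(e^{-\phi}X,e^{\phi}Y,Z);\\[1mm]
{\rm(E2)}&(q,p,\Lambda)\mapsto(p,-q,-\Lambda),&h\mapsto h(Y,X,-Z);\\[1mm]
{\rm(E3)}&\Lambda\mapsto\Lambda-\lambda_0,&h\mapsto h-\lambda_0Z.
\end{array}
\]
The first is canonical because it is the time-one flow of a function of $Z$. All three act on the independent moments, and they preserve each of the types (I)--(III).

\section{The hierarchy and the flow of an integral}

We first show that the flow of any integral is gauge equivalent to a flow of the AKNS hierarchy. Adjoin a variable $\theta$ with $D\theta=u$, and put
\[
R=e^{-\theta}r,\quad S=e^{\theta}s,\quad \xi=e^{-\theta}X,\quad \eta=e^{\theta}Y,\qquad
\hat M=\begin{pmatrix}-\lambda/2&R\\ S&\lambda/2\end{pmatrix}.
\]
Let $\sigma=\operatorname{diag}(1,-1)$. We recall the resolvent of the AKNS hierarchy (see [13]). There is a unique series
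\[
L=\begin{pmatrix}A/2&B\\ C&-A/2\end{pmatrix}=\frac\sigma2+\sum_{j\ge1}L_j\lambda^{-j},
\qquad DL=[\hat M,L],\qquad A^2+4BC=1.
\]
It is computed recursively from the last relation and
\[
B=-(\lambda+D)^{-1}(RA),\qquad C=-(\lambda-D)^{-1}(SA).
\tag{3.1}
\]
The entries of $L_j$ are differential polynomials of weight $j$, where $D^iR$ and $D^iS$ have weight $i+1$. Each monomial of $A$ has equally many factors from $R$ and from $S$.

For a polynomial $\Omega$ whose coefficients are integrals, put
\[
K=(K_1,K_2)^T=\res\,\Omega(-\lambda)\,(-B,C)^T,
\]
where $\res$ is the coefficient of $\lambda^{-1}$. Let $\cK$ be the Fr\'echet derivative of $K$ with respect to $(R,S)$. It is a $2\times2$ matrix of differential operators. A dot will denote the derivative of a differential polynomial, or of the coefficients of an operator, in the direction $(\dot R,\dot S)=(\xi,\eta)$. Both operations are performed with $R,S$ as differential indeterminates and $\Omega$ fixed, and the actual $R,S$ are substituted afterwards. In particular, the dot of $RS$ is $\xi S+R\eta=DZ$.

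\stm{Proposition 3.1}{Let $F$ be an integral of order $m\ge2$ with $F_{Z_m}\ne0$. There are a polynomial $\Omega(k)=k^m+m\nu k^{m-1}+\cdots$, whose coefficients are integrals independent of $\theta$, and a vector field $\partial_t$ commuting with $D$, such that
\[
(R,S)^T_t=K,\qquad (\xi,\eta)^T_t=\dot K.
\tag{3.2}
\]}

\pf Put $\partial_t=(-1)^m(2F_{Z_m})^{-1}\{\cdot,F\}$. It commutes with $D$ by the Jacobi identity and Lemma 2.2(a). We have
\[
\partial_tJ_l=\sum_{k=0}^m[P_k,J_{k+l}],\qquad
P_k=\frac{(-1)^m}{F_{Z_m}}\begin{pmatrix}F_{Z_k}/2&F_{Y_k}\\ -F_{X_k}&-F_{Z_k}/2\end{pmatrix},
\]
and $P_m=(-1)^m\sigma/2$. Let $P=\sum P_k\lambda^k$ and $M_t-DP+[M,P]=\sum W_k\lambda^k$. Commutativity gives $\sum_k[W_k,J_{k+l}]=0$ for all $l$. For large $l$ the variables $J_{k+l}$ do not occur in any $W_i$, so all $W_i$ vanish. Hence $\tilde P=e^{-\theta\sigma/2}Pe^{\theta\sigma/2}$ satisfies
\[
D\tilde P-[\hat M,\tilde P]=\begin{pmatrix}u_t/2&e^{-\theta}r_t\\ e^{\theta}s_t&-u_t/2\end{pmatrix}.
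\tag{3.3}
\]

Suppose that $Q$ is a traceless matrix polynomial of degree $k$ and that $DQ-[\hat M,Q]$ is free of $\lambda$. The coefficient of $\lambda^{k+1}$ shows that $Q$ has leading coefficient $\gamma\sigma/2$ for some function $\gamma$. If $k\ge1$, the diagonal part of the coefficient of $\lambda^k$ gives $D\gamma=0$. Subtracting $\gamma(\lambda^kL)_+$, where $+$ denotes the polynomial part, then lowers the degree and keeps the property. Starting from $\tilde P$, we arrive at
\[
\tilde P=\hat P+\gamma\sigma/2,\qquad \hat P=(\Omega(-\lambda)L)_+,
\]
with $\Omega$ monic of degree $m$. No diagonal entry in this process contains $\theta$.

Now $D\hat P-[\hat M,\hat P]$ is off-diagonal with entries $K_1,K_2$. So the diagonal part of (3.3) is $D\gamma=u_t$, and setting $\theta_t=\gamma$ keeps $\partial_t$ and $D$ commuting. The off-diagonal part of (3.3) becomes the first equation of (3.2).

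For the second equation, put $\hat J_k=e^{-\theta\sigma/2}J_ke^{\theta\sigma/2}$ and $\hat\cJ=\sum\hat J_k\lambda^{-k-1}$. By (2.3),
\[
D\hat\cJ=[\hat M,\hat\cJ]-\begin{pmatrix}0&\xi\\ \eta&0\end{pmatrix}.
\tag{3.4}
\]
Consequently $\Delta=\dot L-[L,\hat\cJ]$ satisfies $D\Delta=[\hat M,\Delta]$ and $\tr(L\Delta)=0$. The first relation makes the leading coefficient of $\Delta$ a multiple of $\sigma$, and the second makes it zero. Thus $\dot L=[L,\hat\cJ]$, and
\[
\partial_t\hat J_0=\res[\hat P,\hat\cJ]=\res\,\Omega(-\lambda)[L,\hat\cJ]=\res\,\Omega(-\lambda)\dot L.
\]
The off-diagonal entries give the assertion. \eop

We next use formal series $\sum_{i\le d}\varphi_iD^i$, multiplied by the Leibniz rule, and write $O(d)$ for a series of degree at most $d$. Define a number $n\ge2$ and an operation $\cE$ on functions by
\[
\begin{array}{lll}
n=m,&\cE(\varphi)=2\varphi&\text{for even }m,\\[1mm]
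n=m-1,&\cE(\varphi)=m(D\varphi+2\nu\varphi)&\text{for odd }m.
\end{array}
\]
In both cases
\[
\Omega(D)\circ\varphi+\varphi\,\Omega(-D)=\cE(\varphi)D^n+O(n-1).
\tag{3.5}
\]

\stm{Lemma 3.1}{For indeterminate $R,S$,
\begin{align*}
\cK_{11}&=\Omega(D)-2mRS\,D^{m-2}+O(m-3),\\
\cK_{22}&=-\Omega(-D)+2mRS\,(-D)^{m-2}+O(m-3),\\
\cK_{12}&=-\cE(R^2)D^{n-2}+O(n-3),\qquad \cK_{21}=O(n-2).
\end{align*}}

\pf All monomials of $K_1$ have an odd number of factors and weight at most $m+1$. Those with five or more factors contain at most $m-4\le n-3$ derivatives and can be ignored. By (3.1) the linear part of $K_1$ is $\Omega(D)R$.

Represent $D^iR\,D^jR\,D^lS$ by $k_1^ik_2^jk_3^l$. Since $A=1-2BC+\cdots$, the cubic part of $K_1$ is represented by
\[
-2\res\frac{\Omega(-\lambda)}{(\lambda+k_1+k_2+k_3)(\lambda+k_2)(\lambda-k_3)}.
\]
Summing the three residues and symmetrizing in $k_1,k_2$, we get the polynomial
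\[
-\frac{\Omega(k_1+k_2+k_3)+\Omega(-k_3)-\Omega(k_1)-\Omega(k_2)}{(k_1+k_3)(k_2+k_3)}.
\]
Its leading term in $k_1$ is $-mk_1^{m-2}$, and likewise in $k_2$. This gives $\cK_{11}$. Its leading term in $k_3$ is $-2k_3^{m-2}$ for even $m$, and $-m(k_1+k_2+2\nu)k_3^{m-3}$ for odd $m$. This gives $\cK_{12}$. Finally, (3.1) shows that $K_2$ arises from $-K_1$ by $R\leftrightarrow S$, $D\mapsto-D$. \eop

Call a map $G\mapsto G_*$, from functions to rows of two formal series, a \emph{linearization} if
\[
G_*=\sum_y\frac{\partial G}{\partial y}\,y_*,\qquad (DG)_*=D\circ G_*.
\]
Here $y$ runs over the coordinates $\theta$, $\xi_k=e^{-\theta}X_k$, $\eta_k=e^{\theta}Y_k$, $Z_k$. Since $D$ is invertible as a formal series, $G_*=0$ for every integral $G$.

\stm{Lemma 3.2}{There is exactly one linearization with prescribed $\xi_*$ and $\eta_*$.}

\pf By the chain rule it suffices to impose $(Dy)_*=D\circ y_*$ for the coordinates. The functions $D\theta,DZ,R,S$ depend only on $\theta,Z,\xi,\eta$. The conditions for $y=\theta,Z$ thus form a linear system for $\theta_*,Z_*$ whose matrix $D\cdot I+O(0)$ is invertible. After that,
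\[
D\xi_k=-\xi_{k+1}+2RZ_k,\quad D\eta_k=\eta_{k+1}+2SZ_k,\quad DZ_{k+1}=R\eta_{k+1}+S\xi_{k+1}
\]
determine the images of $\xi_{k+1},\eta_{k+1},Z_{k+1}$ in succession. Each condition is used exactly once. \eop

From now on $\xi_*=(1,0)$ and $\eta_*=(0,1)$, and $T$ is the matrix with rows $R_*,S_*$. Then $\theta_*$ and $Z_*$ are $O(-1)$, so that
\[
T=\begin{pmatrix}h_{XY}&e^{-2\theta}h_{YY}\\ -e^{2\theta}h_{XX}&-h_{XY}\end{pmatrix}+O(-1).
\tag{3.6}
\]

\stm{Proposition 3.2}{Under the hypothesis of Proposition 3.1,
\[
T_t=\cK T-T\cK-T\dot\cK T.
\tag{3.7}
\]}

\pf The coefficients of $\Omega$ are integrals, so $K_*=\cK T$. By the symmetry of second derivatives, $(\dot K)_*=\cK+\dot\cK T$. The two maps
\[
G\mapsto(G_t)_*-(G_*)_t,\qquad G\mapsto G_*\circ(\cK+\dot\cK T)
\]
are linearizations. For the first one this holds because the second derivatives of $G$ cancel and $\partial_t$ commutes with $D$. By (3.2) they agree on $\xi,\eta$, so they coincide by Lemma 3.2. Evaluating them on $R,S$ gives (3.7). \eop

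\section{Classification of the nonlinearizations}

Let $F$ be an integral of order $m\ge2$ with $F_{Z_m}\ne0$. In (3.7), both $T_t$ and $T\dot\cK T$ are $O(m-2)$. Take the coefficient of $D^{m-1}$ in the entry $(1,1)$ and that of $D^n$ in the entry $(1,2)$. By Lemma 3.1, (3.5) and (3.6), we obtain
\[
Dh_{XY}=0,\qquad \cE(e^{-2\theta}h_{YY})=0.
\tag{4.1}
\]
After each use of (E1)--(E3) below, we apply Section 3 anew to the transformed $h$ and $F$.

\stm{Proposition 4.1}{If $h_{XX}\ne0$ or $h_{YY}\ne0$, then $m$ is odd and $h$ is of type {\rm(III)}.}

\pf By (E2) we may assume $h_{YY}\ne0$. Then (4.1) shows that $m$ is odd and
\[
Dh_{YY}=2(u-\nu)h_{YY}.
\tag{4.2}
\]
This expresses the integral $\nu$ through $X,Y,Z,X_1,Y_1$. By Lemma 2.2(b), $\nu$ is a function of $Z$. The coefficients of $X_1,Y_1$ in (4.2) then show that $h_{YY}$ is a function of $Z$. Since $DZ=Yh_Y-Xh_X$, we have $\partial_Y^2(DZ)=2h_{YY}\ne0$. So $DZ\ne0$ on a dense set, and $\nu$ is constant.

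By (E1) we arrange $h_{YY}=\pm1$. Then (4.2) says that $u=\nu$ is constant, and by (E3) we arrange $u=\nu=0$. Now $\theta_*=0$ and $R,S$ do not depend on $Z$, so the remainder in (3.6) vanishes. As $m$ is odd and $\nu=0$, Lemma 3.1 gives
\begin{align*}
\cK&=\bigl(D^m+(\omega-2mRS)D^{m-2}\bigr)I+O(m-3),\\
\dot\cK&=-2m(DZ)D^{m-2}I+O(m-3),
\end{align*}
where $\omega$ is the coefficient of $k^{m-2}$ in $\Omega$. Also $T_t=O(0)$ and $m\ge3$.

The coefficient of $D^{m-1}$ in (3.7) shows that $D$ annihilates the entries of $T$. By Lemma 2.2(b), $h_{XX},h_{XY},h_{YY}$ are constants. The coefficient of $D^{m-2}$ then gives $2m(DZ)T^2=0$, that is, $h_{XY}^2=h_{XX}h_{YY}$. So $h$ is a quadratic polynomial in $X,Y$ whose quadratic part has rank one. \eop

\stm{Proposition 4.2}{If $h_{XX}=h_{YY}=0$, then $h$ is of type {\rm(I)} or {\rm(II)}.}

\pf We have $h=gXY+aY-bX+c$ with functions $g,a,b,c$ of $Z$, and $DZ=aY+bX$. If $a=b=0$, this is type (I). Otherwise (E1) and (E2) allow us to assume that $a$ is a nonzero constant. Then $g$ is constant by (4.1) and Lemma 2.2(b).

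Put $\rho=ae^{-\theta}$, so that
\[
R=g\xi+\rho,\qquad DZ=be^{\theta}\xi+\rho\eta,\qquad D\theta=c'-b'e^{\theta}\xi.
\]
Linearizing the last two relations gives
\begin{gather*}
Z_*=(be^\theta,\rho)D^{-1}+O(-2),\\
(D+b'X)\circ\theta_*=(-b'e^\theta,0)+(c''-b''X)Z_*.
\end{gather*}
Since $R_*=(g,0)-\rho\theta_*$, it follows that
\[
T_{11}=g+ab'D^{-1}+O(-2),\qquad T_{12}=\tau D^{-2}+O(-3),
\]
where $\tau=(b''X-c'')\rho^2$. By (3.6), $T_{21}=O(-1)$ and $T_{22}=-g+O(-1)$. In particular $T_t=O(-1)$.

Consider the coefficient of $D^{m-2}$ in the entry $(1,1)$ of (3.7). Only $[\cK_{11},T_{11}]$ and $-T_{11}\dot\cK_{11}T_{11}$ contribute, and they give $mD(ab')+2mg^2DZ=0$. Therefore
\[
(ab)''=ab''=-2g^2.
\tag{4.3}
\]

Next consider the coefficient of $D^{n-2}$ in the entry $(1,2)$. Modulo $O(n-3)$, Lemma 3.1 and (3.5) give
\begin{align*}
\cK_{11}T_{12}-T_{12}\cK_{22}&\equiv\cE(\tau)D^{n-2},\\
\cK_{12}T_{22}-T_{11}\cK_{12}&\equiv2g\,\cE(R^2)D^{n-2},\\
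-T_{11}\dot\cK_{12}T_{22}&\equiv-2g^2\cE(R\xi)D^{n-2}.
\end{align*}
The other terms of $(T\dot\cK T)_{12}$ contain $T_{12}$, so their degree is at most $m-4\le n-3$. By (4.3) and $\rho X=a\xi$, we have $\tau=-2g^2\rho\xi-c''\rho^2$. Also $2gR^2-2g^2R\xi=2g^2\rho\xi+2g\rho^2$. Adding the three contributions yields
\[
\cE(\chi\rho^2)=0,\qquad \chi=c''-2g.
\]
For even $m$ this means $\chi=0$. For odd $m$ it reads
\[
\chi'\,(aY+bX)=2(c'-b'X-\nu)\chi.
\]
Suppose $\chi\ne0$. Then $\nu$ has order zero and so is constant. The coefficient of $Y$ gives $\chi'=0$, after which $b'=0$ and $c'=\nu$. By (4.3), $g=0$. Hence $\chi=0$, a contradiction. Thus $c''=2g$ in both cases, and $h$ is of type (II). \eop

Now let $F$ be an additional integral of the finite system, with $N\ge2m+4$. Near a generic point, Lemma 2.1 shows that $DF=0$ holds identically in the independent moments. By Lemma 2.2, its order there is at least $2$, and after shrinking the domain its derivative in the highest $Z_k$ does not vanish. Propositions 4.1 and 4.2 thus apply inside every open subset of the domain, which proves the following.

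\stm{Theorem 4.1}{Suppose that, for one $N\ge2m+4$ and one choice of distinct eigenvalues, the system {\rm(2.1), (2.2)} has an additional integral $F(J_0,\dots,J_m)$. Then near each point of a dense open subset of the domain of $F$, the function $h$ is of type {\rm(I)}, {\rm(II)} or {\rm(III)}.}

\section{Integrability of the three types}

Here the coefficient functions in (I)--(III) are defined on an interval of values of $Z$, and the other moments are unrestricted. Put $\cX=\sum_{k\ge0}X_k\lambda^{-k-1}$, define $\cY,\cZ,\cJ$ likewise, and let $\Gamma=\cX\cY-\cZ^2$. By (2.3),
\[
\begin{aligned}
D\cX&=(u-\lambda)\cX+2r\cZ+X,&\qquad D\cZ&=r\cY+s\cX,\\
D\cY&=(\lambda-u)\cY+2s\cZ-Y,& D\Gamma&=X\cY-Y\cX.
\end{aligned}
\tag{5.1}
\]

\emph{Type (I).} We have $DZ=0$ and $D\cZ=gD\Gamma$. Hence
\[
\cZ-g(Z)\Gamma=\sum_{k\ge0}F_k\lambda^{-k-1}
\tag{5.2}
\]
defines integrals, with $F_0=Z$ and $F_1=-2H+c+gZ^2$.

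\emph{Type (II).} The quantity $\kappa=-(ab)'-gc'$ is constant. Put
\[
\Phi=(\lambda-c')\cZ+b\cX-a\cY-(g\lambda+\kappa)\Gamma-Z=\sum_{k\ge1}F_k\lambda^{-k}.
\tag{5.3}
\]
Substituting $r=gX+a$, $s=b-gY$ and $u=a'Y-b'X+c'$ in (5.1), we find
\[
D\Phi=(2g-c'')(aY+bX)\cZ-\bigl((ab)'+gc'+\kappa\bigr)(X\cY-Y\cX)=0.
\]
Here $F_1+2H=c-Zc'+gZ^2$ is constant.

\emph{Type (III).} By (E1) and (E3) we take $\phi=0$ and $\lambda_0=0$. Then $M=M_0+wU_1$, where
\[
U_i=\begin{pmatrix}0&a_i\\ b_i&0\end{pmatrix},\qquad M_0=U_0-\tfrac12\lambda\sigma,\qquad w=\varepsilon(a_1Y-b_1X).
\]
Let a bar denote $\lambda\mapsto-\lambda$, and put
\[
Q=\lambda U_1+(a_0b_1-a_1b_0)I,\qquad \Theta=\cJ Q-Q\bar\cJ,\qquad \Pi=\tr(M_0\cJ).
\]
Matrix multiplication gives $MQ=Q\bar M$ and $[M_0,U_1]=Q\sigma=\sigma\bar Q$. Since $u=0$, equation (3.4) holds with $\theta=0$, and it yields
\[
D\Theta=M\Theta-\Theta\bar M+\varepsilon\lambda w\sigma,\qquad D(\Pi-\bar\Pi)=w\tr(\sigma\Theta).
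\]
The first identity implies $D\det\Theta=-\varepsilon\lambda w\tr(\sigma\Theta)$. The adjugate of $\Theta$ is $\bar\Theta$, so $\det\Theta$ is even in $\lambda$. Therefore
\[
-\tfrac12\bigl(\Pi-\bar\Pi+\varepsilon\lambda^{-1}\det\Theta\bigr)=\sum_{k=1,3,5,\dots}F_k\lambda^{-k}
\tag{5.4}
\]
defines integrals. Each $F_k$ equals $Z_k-a_0Y_{k-1}+b_0X_{k-1}$ plus a quadratic form in $J_0,\dots,J_{k-1}$. The constant term of $\Theta$ is $(a_1Y-b_1X)I$, so $F_1=-2H+c_0$.

In all three cases $F_k-Z_k$ has order less than $k$ for $k\ge1$.

\stm{Proposition 5.1}{For each type, $\{F_k,F_l\}=0$.}

\pf Let $G$ be an integral that is polynomial in the moments, with coefficients smooth in $Z$. We claim that $G$ is a polynomial in the $F_k$ whose coefficients are functions of $Z$, and are constants for type (III).

For order zero this is Lemma 2.2(b). If $G$ has order $j\ge1$, then $F_j$ is defined, because for type (III) the order is odd by Proposition 4.1. By Lemma 2.2(a) we can write $G=\sum_iG_iF_j^i$ with $G_i$ of order less than $j$. Then $\sum_i(DG_i)F_j^i=0$, and no $DG_i$ contains $Z_j$. So every $G_i$ is an integral, and the claim follows by induction.

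Define an involution $\iota$ by sending $(X_k,Y_k,Z_k)$ to
\[
(Y_k,X_k,Z_k),\qquad \Bigl(-\frac abY_k,-\frac baX_k,Z_k\Bigr),\qquad (-1)^k(X_k,Y_k,-Z_k)
\]
for types (I), (II), (III) respectively. For type (II) we assume at first that $ab\ne0$.

The map $\iota$ reverses the sign of the bracket. For the first and third maps this is read off from the brackets of the moments. The second differs from the first by (E1) and possibly by the Poisson map $(X_k,Y_k)\mapsto(-X_k,-Y_k)$.

Moreover $\iota$ fixes every $F_k$. This is immediate from (5.2) and (5.3). For (5.4), $\iota$ sends $\cJ,\Theta,\Pi$ to $\sigma\bar\cJ\sigma$, $\sigma\bar\Theta\sigma$, $-\bar\Pi$.

Thus $\iota$ changes the sign of the integral $\{F_k,F_l\}$, while by the claim it fixes this integral. So the bracket vanishes. Near a zero of $ab$ with, say, $a\ne0$, replace $b$ by $b+\delta/a$, which preserves type (II), and let $\delta\to0$. \eop

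\stm{Proposition 5.2}{The following functions have independent differentials on a dense open subset of the phase space: $F_0,\dots,F_{N-1}$ for type {\rm(I)}; $F_1,\dots,F_N$ for type {\rm(II)}; and $F_1,F_3,\dots,F_{2N-1}$ for type {\rm(III)}, provided that
\[
\lambda_i+\lambda_j\ne2\lambda_0\qquad(1\le i\le j\le N).
\tag{5.5}
\]
For type {\rm(I)}, this subset is dense in every level set of $Z$.}

\pf For type (I), the identity
\[
\Gamma=\sum_{i<j}\frac{(q_ip_j-q_jp_i)^2}{(\lambda-\lambda_i)(\lambda-\lambda_j)}
\]
shows that $\Gamma$ and $d\Gamma$ vanish when $p$ is parallel to $q$. Fix a value $z$ and a vector $q$ with no zero entry. On the hyperplane $\langle q,p\rangle=z$, the Jacobian $\det(\partial F_k/\partial p_j)$ is a polynomial in $p$. At $p=zq/\langle q,q\rangle$ it equals $\det(\lambda_j^kq_j)\ne0$. These hyperplanes fill a dense subset of $\{Z=z\}$, which proves the assertion.

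For type (II), we use (E1) and (E2) locally in $Z$ to make $a$ a nonzero constant. Then $b$ and $c$ are polynomials. So $F_k$ extends to a polynomial in $(q,p)$, whose lowest homogeneous part is $\sum_j\lambda_j^{k-1}e_j$ with
\[
e_j=(\lambda_j-c'(0))q_jp_j+b(0)q_j^2-ap_j^2.
\]
The same holds for the normalized type (III), with $e_j=\lambda_jq_jp_j+b_0q_j^2-a_0p_j^2$. The lowest part of the Jacobian is thus $\prod_j\partial e_j/\partial p_j$ times a Vandermonde determinant, in the $\lambda_j$ for type (II) and in the $\lambda_j^2$ for type (III). It is a nonzero polynomial, by $a\ne0$ in the first case and by (5.5) in the second. \eop

Combining the two propositions, we obtain the converse of Theorem 4.1.

\stm{Theorem 5.1}{For every $N$, the system {\rm(2.1), (2.2)} is completely integrable in the Liouville sense if $h$ is of type {\rm(I)} or {\rm(II)}, or of type {\rm(III)} with {\rm(5.5)}. The integrals are given by {\rm(5.2)--(5.4)}.}

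By Lemma 2.1, for $N\ge10$ the function $F_3$ is an additional integral for every type. So for such $N$ the list in Theorem 4.1 is exact.

\medskip\noindent{\bf Remark.} Theorem 4.1 also holds for binary nonlinearization with the constraint (2.2). There $J_k$ is the traceless part of $\sum_j\lambda_j^k\psi_j\tilde\psi_j^T$, where $\tilde\psi_j$ solves the adjoint problem. Equations (2.3) are unchanged, and Lemma 2.1 persists because one may take $\tilde\psi_j=(p_j,-q_j)^T$.

For the AKNS problem $h_Z=0$. The list then reduces to $gXY+{\rm const}$ and the polynomials in $X,Y$ of degree at most two with degenerate Hessian. The constraints of Ma and Zhu [7] correspond to $h=-\alpha XY+h_1(Y)+h_2(-X)$. Hence their direct many-body extensions, in which products of eigenfunctions are replaced by sums, have an additional integral with $N\ge2m+4$ only in these cases. Their example $h=\frac12(X^2+Y^2)$ has none.

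\section{Integrability of the Neumann system}

We return to (1.2). Let $f$ be any smooth function on an interval on which $(vf)'\ne0$. The Neumann constraint of [3] is
\[
Z=0,\qquad Y+f'(v)X=(vf)'.
\]
Differentiating $Z=0$ along (2.1) gives $f(v)X-vY=0$. The two linear equations for $X,Y$ have determinant $-(vf)'$, and their solution is $X=v$, $Y=f(v)$. The motion therefore takes place on
\[
\Sigma=\{(q,p):\ Z=0,\ Y=f(X)\},
\]
which we assume to be nonempty. Differentiating $Y=f(X)$ determines $u$, and we obtain the Neumann system
\[
q_x=\tfrac12(u-\Lambda)q-Xp,\quad p_x=Yq-\tfrac12(u-\Lambda)p,\quad
u=\frac{Y_1+f'(X)X_1}{Y+f'(X)X}.
\tag{6.1}
\]
For $f=(-v)^\beta$ it is the system (4.7) of [3]. We restrict the integrals to $\Sigma$ by Moser's method of constraints, as is done there.

\stm{Theorem 6.1}{For every such $f$, the set $\Sigma$ is a symplectic manifold of dimension $2N-2$, and {\rm(6.1)} is completely integrable on it in the Liouville sense. A complete set of integrals is $F_1,\dots,F_{N-1}$ from {\rm(5.2)} with $g=-1$.}

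\pf On $\Sigma$ we have $\{Z,Y-f(X)\}=2(f(X)+Xf'(X))\ne0$, so $\Sigma$ is a symplectic submanifold. The field (6.1) is tangent to $\Sigma$. Along $\Sigma$ it equals the Hamiltonian field of $-F_1/2$ plus $u/2$ times that of $Z$. As $Z$ vanishes on $\Sigma$, it is the Hamiltonian field of the restriction of $-F_1/2$.

By Proposition 5.1, $\{F_k,Z\}=0$. Hence the Dirac bracket of $F_k$ and $F_l$ on $\Sigma$ equals $\{F_k,F_l\}=0$.

By Proposition 5.2, the restrictions of $F_1,\dots,F_{N-1}$ to $\{Z=0\}$ are independent on a dense open subset. The flow of $Z$ preserves these functions and is transversal to $\Sigma$ inside $\{Z=0\}$. So their restrictions to $\Sigma$ are independent on a dense open subset as well. \eop

\section{Integrability and uniqueness of the Bargmann system}

Keep the assumption $(vf)'\ne0$. For constants $\kappa\ne0$, $\kappa_0$ and $\lambda_0$, consider the constraint
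\[
vf(v)=\kappa Z+\kappa_0,\qquad u=\lambda_0-\kappa\,\frac{Y+f'(v)X}{(vf)'}.
\tag{7.1}
\]
The Bargmann constraint of [3] is the case $\kappa=-1$, $\kappa_0=\lambda_0=0$. The first equation defines $v=v(Z)$, with $v_Z=\kappa/(vf)'$. Therefore (7.1) is the Hamiltonian constraint with
\[
h=-v(Z)Y-f(v(Z))X+\lambda_0Z.
\]
This is of type (II) with $g=0$: the product $ab=-\kappa Z-\kappa_0$ is affine, and $v,f(v)$ cannot vanish together.

If $f$ is affine, there is also the constraint
\[
v=\kappa(Y+f'X)+\kappa_0,\qquad u=\lambda_0.
\tag{7.2}
\]
It is of type (III), with $\phi=0$, $\varepsilon a_1^2=-\kappa$, $b_1=-f'a_1$, $a_0=-\kappa_0$ and $b_0=f(\kappa_0)$. For $f=1$ it gives the Garnier system.

Conversely, take a Hamiltonian constraint of the form (1.2) that is nondegenerate in the sense that $dv\ne0$. Then $dr\wedge ds=0$ and $d(rs)\ne0$. Suppose that it belongs to the list.

For types (I) and (II) we have $\partial(r,s)/\partial(X,Y)=-g^2$, so $g=0$. Type (I) would then give $v=0$, which is excluded. For type (II), $ab=-vf$ and $c$ are affine in $Z$, which gives (7.1).

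For type (III), put $w=\varepsilon(a_1\tilde Y-b_1\tilde X)$. Then $Z$ and $w$ are independent, and
\[
r=e^{\phi}(a_0+a_1w),\qquad s=e^{-\phi}(b_0+b_1w),\qquad
\frac{\partial(r,s)}{\partial(Z,w)}=\phi'\,\partial_w(rs).
\]
The product $rs$ depends only on $w$, so $\partial_w(rs)\ne0$ and $\phi'=0$. We absorb the constant $\phi$ into the $a_i,b_i$. Since $dv\ne0$, we have $a_1\ne0$. Hence $f$ is affine on the range of $v$, with $f'=-b_1/a_1$, and the constraint is (7.2).

Together with Theorems 4.1 and 5.1, this proves our last result.

\stm{Theorem 7.1}{Let $f$ be any smooth reference function with $(vf)'\ne0$.

(a) The constraint {\rm(7.1)}, and in particular the Bargmann constraint, gives a completely integrable system for every $N$. For affine $f$, so does {\rm(7.2)} under the condition {\rm(5.5)}.

(b) Let $u(q,p)$, $v(q,p)$ be a Hamiltonian constraint for {\rm(1.2)} with $dv\ne0$. Suppose that it has an additional integral $F(J_0,\dots,J_m)$, where $N\ge2m+4$. Then near each point of a dense open subset of the domain of $F$, either the constraint is {\rm(7.1)}, or $f$ is affine and the constraint is {\rm(7.2)}.}

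\begin{thebibliography}{99}
\small
\bibitem{1} Cao C.W., Nonlinearization of the Lax system for AKNS hierarchy, {\it Sci. China Ser. A}, 1990, V.33, 528--536.
\bibitem{2} Cao C.W. and Geng X.G., Classical integrable systems generated through nonlinearization of eigenvalue problems, in {\it Nonlinear Physics}, Springer, Berlin, 1990, 68--78.
\bibitem{3} Jiang Z., Neumann and Bargmann systems associated with an extension of the coupled KdV hierarchy, {\it J. Nonlinear Math. Phys.}, 1999, V.6, N 1; arXiv:nlin/9901201.
\bibitem{4} Cao C.W. and Geng X.G., C. Neumann and Bargmann systems associated with the coupled KdV soliton hierarchy, {\it J. Phys. A}, 1990, V.23, 4117--4125.
\bibitem{5} Ma W.X. and Strampp W., An explicit symmetry constraint for the Lax pairs and the adjoint Lax pairs of AKNS systems, {\it Phys. Lett. A}, 1994, V.185, 277--286.
\bibitem{6} Li Y.S. and Ma W.X., Binary nonlinearization of AKNS spectral problem under higher-order symmetry constraints, {\it Chaos Solitons Fractals}, 2000, V.11, 697--710.
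\bibitem{7} Ma W.X. and Zhu S.M., Non-symmetry constraints of the AKNS system yielding integrable Hamiltonian systems, arXiv:solv-int/9909001.
\bibitem{8} Gaudin M., Diagonalisation d'une classe d'hamiltoniens de spin, {\it J. Physique}, 1976, V.37, 1087--1098.
\bibitem{9} Sklyanin E.K., Boundary conditions for integrable quantum systems, {\it J. Phys. A}, 1988, V.21, 2375--2389.
\bibitem{10} Cirilo Ant\'onio N., Manojlovi\'c N., Ragoucy E. and Salom I., Algebraic Bethe ansatz for the $sl(2)$ Gaudin model with boundary, arXiv:1412.1396.
\bibitem{11} Mikhailov A.V., Shabat A.B. and Sokolov V.V., The symmetry approach to classification of integrable equations, in {\it What is Integrability?}, Springer, Berlin, 1991, 115--184.
\bibitem{12} Mikhailov A.V., Novikov V.S. and Wang J.P., Symbolic representation and classification of integrable systems, arXiv:0712.1972.
\bibitem{13} Dickey L.A., {\it Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, River Edge, 2003.
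\end{thebibliography}

\end{document}
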